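# Vanishing of principal value integrals in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denef and Jacobs conjectured that the principal value integral of a multi-valued top form is zero when the associated local system has no cohomology. We prove this in every dimension, in the Grothendieck ring and $p$-adically, for forms with affine complement whose singularities can be regularized locally by powers of units. This covers all forms on all very affine varieties. The proof goes through a structure theorem: in this setting, vanishing Euler characteristic forces a torus action. We deduce the cancelation of certain candidate poles of motivic zeta functions.

## Introduction

**0.1.** Let $X$ be a non-singular complex projective variety of dimension $n$, and $\omega$ a non-zero rational $d$-canonical form on $X$. We view $\omega^{1/d}$ as a multi-valued $n$-form. Let $B=\bigcup_{i\in S}D_i$ be a simple normal crossings divisor containing $|\operatorname{div}\omega|$, and write
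$$\operatorname{div}\omega^{1/d}=\sum_{i\in S}(\alpha_i-1)D_i,\qquad U=X\setminus B .$$
We call the $\alpha_i$ the *exponents* of the form. The branches of $\omega^{1/d}$ span a rank one local system $\mathcal L$ on $U$.

For $I\subset S$, let $D_I^\circ$ consist of the points that lie on $D_i$ precisely when $i\in I$. If no exponent is zero, the *motivic principal value integral* of Veys [Ve2] is
$$PV\int_X\omega^{1/d}=L^{-n}\sum_{I\subset S}[D_I^\circ]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}-1},\qquad L=[\mathbb A^1].$$
Its $p$-adic model goes back to Langlands [La]. Such integrals occur as residues of Igusa zeta functions, so the monodromy conjecture calls for criteria for their vanishing.

**0.2.** The following criterion was proposed by Denef and Jacobs [DJ] over $p$-adic fields and by Veys [Ve3] in the motivic setting. Both allow that one may have to assume all $\alpha_i\notin\mathbb Z$.

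**Conjecture.** *If $B=|\operatorname{div}\omega|$ and $H^*(U,\mathcal L)=0$, then $PV\int_X\omega^{1/d}=0$.*

A version with larger $B$ is [BSZ, Conjecture 1.7]. Veys [Ve3] treated rational surfaces with $B$ connected, where $\chi(U)\le0$ is enough. Budur, Shi and Zuo [BSZ] treated hyperplane arrangements. Both proofs start from a description of the complements with small Euler characteristic, and [BSZ] identifies the lack of such a description as the obstacle in general. We supply one for a large class in every dimension.

**0.3.** A *unit* is an invertible regular function on $U$. We call $\omega^{1/d}$ **regularizable** if for each $x\in X$ there are a unit $u$ and $s\in\mathbb Q$ such that the exponents of $u^s\omega^{1/d}$ along the components of $B$ through $x$ are positive and non-integral. Both $u$ and $s$ may depend on $x$. Here are three examples.

(a) If $U$ has a finite morphism to a torus, for instance if $U$ is very affine, then every form as in (0.1) is regularizable, on every compactification $X$. See (1.3).

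(b) Case (a) includes the complement of any hypersurface in $\mathbb P^n$ whose irreducible components have no common point. Indeed, suitable powers of their equations define a finite morphism to a projective space, and $U$ is the preimage of the torus. The degrees and singularities of the components are arbitrary. Components of degree one give the essential hyperplane arrangements.

(c) A single unit may suffice. Suppose that a unit extends to a morphism $X\to\mathbb P^1$. Then it is enough that the components not lying over $0$ or $\infty$ have positive non-integral exponents.

**0.4.** Our main result is the following.

**Theorem.** *Let $U$ be affine, and let $\omega^{1/d}$ be regularizable with all $\alpha_i\ne0$. If $H^n(U,\mathcal L)=0$, or if merely $(-1)^n\chi(U)\le0$, then*
$$PV\int_X\omega^{1/d}=0 .$$

The $p$-adic integral vanishes as well, without any assumption of good reduction; see (2.6). In case (a) the condition on $\chi(U)$ cannot be improved; see (2.5).

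**0.5.** The geometric input is an analogue of the results of Gurjar–Parameswaran [GP] and Veys [Ve1] on surfaces.

**Structure Theorem.** *Let $U$ be affine and $\omega^{1/d}$ regularizable. Then*
$$0\le(-1)^n\chi(U)\le\dim H^n(U,\mathcal L),$$
*and the following are equivalent.*

1. *$\chi(U)=0$.*
2. *$U$ is not of log general type.*
3. *There is an action of $\mathbb G_m$ on $U$ under which some unit is not invariant.*

This action need not extend to $X$, and an equivariant compactification may have exponents equal to zero. We get around both problems by twisting the form with generic powers of the units.

**0.6.** Let $E$ be an exceptional component in an embedded resolution of a function on a variety of dimension $n+1$, with centres contained in the strict transforms of its zero locus. Suppose that $E$ is created as $\mathbb P^n$ by blowing up a point, and that the other components then cut out a hypersurface $C\subset\mathbb P^n$.

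**Theorem.** *Suppose that the irreducible components of $C$ have no common point, and that no neighbour of $E$ has the same candidate pole. If $(-1)^n\chi(\mathbb P^n\setminus C)\le0$, then $E$ contributes zero to the residue of the motivic zeta function at this candidate pole.*

**0.7.** *Remarks.* (i) These results fall short of the full conjecture (0.2). For example, if all units are constant, regularizability excludes negative exponents. So they do not contain all of Veys' theorem on surfaces. Nor do they prove the monodromy conjecture; see [Es] for its known cases.

(ii) Several ideas have earlier sources. Lemma 2.2 is a variant of the Esnault–Viehweg non-vanishing theorem [EV], which Loeser [Lo] applied to zeta functions. For subvarieties of tori, the sign and vanishing of $\chi$ are studied in [FK] and [Hu]. That a scaling symmetry should kill a principal value is a classical principle, and the product structure of decomposable arrangements plays this role in [BSZ].

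**0.8.** In §1 we twist by units and show that a torus action forces vanishing. In §2 we prove the Structure Theorem and deduce the main theorem. Zeta functions are treated in §3.

## 1. Principal value integrals twisted by units

**1.1.** Let $\mathcal M=K_0(\mathrm{Var}_{\mathbb C})[L^{-1}]$. Let $R$ be obtained from $\mathcal M$ by adjoining $L^{1/d}$ and inverting the elements $L^{i/d}-1$ with $i\in\mathbb Z\setminus\{0\}$. The ring $\mathcal R_d$ in which [Ve3] defines principal value integrals is a subring of $R$, so it suffices to prove vanishing in $R$.

An element $L^\alpha y^\tau-1$ of $R[y_1^{\pm1},\dots,y_r^{\pm1}]$ with $(\alpha,\tau)\ne(0,0)$ is not a zero divisor. For $\tau=0$ it is invertible, and for $\tau\neq0$ its two coefficients are. Let $Q_r$ be the localization at all these elements.

**1.2.** The group $\mathcal O(U)^\times/\mathbb C^\times$ is free of finite rank. Fix units $u_1,\dots,u_r$ giving a basis, and put
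$$a=(u_1,\dots,u_r):U\to T=\mathbb G_m^r .$$
For a divisorial valuation $v$ of $\mathbb C(X)$, normalized to have value group $\mathbb Z$, set
$$\alpha(v)=1+\tfrac1d\operatorname{ord}_v\omega,\qquad \tau(v)=(v(u_1),\dots,v(u_r)).$$
Here $\operatorname{ord}_v\omega$ is computed on a model on which $v$ is a divisor. Write $\tau_i=\tau(\operatorname{ord}_{D_i})$.

Let $m_i=v(D_i)$, and let $A(v)\in\mathbb Z_{\ge0}$ be the log discrepancy of $v$ for the pair $(X,B)$. Then
$$\alpha(v)=A(v)+\sum_i m_i\alpha_i,\qquad \tau(v)=\sum_i m_i\tau_i. \tag{1}$$
Recall that $A(v)=0$ only if $v$ is monomial in the equations of the $D_i$ at the generic point of a stratum of $B$. Such a $v$ is determined by that stratum and the $m_i$, which are not all zero.

**1.3. Lemma.** *If $U$ is finite over a torus, then $\omega^{1/d}$ is regularizable. Every regularizable form has the following properties.*

(a) *If $\tau(v)=0$, then $\alpha(v)>0$.*

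(b) *Only finitely many $v$ with centre in $B$ satisfy $\tau(v)=0$ and $\alpha(v)=1$.*

(c) *If $\tau_i=0$, then $\alpha_i\notin\mathbb Z$.*

*Proof.* Suppose that $U$ is finite over a torus. A valuation with $\tau(v)=0$ has a centre on that torus, hence on $U$ by properness. So if $x\in D_I^\circ$, there is no non-trivial relation $\sum_{i\in I}m_i\tau_i=0$ with all $m_i\ge0$. By separation of convex sets, some unit $u$ has positive order along all $D_i$ with $i\in I$. A large general $s$ then has the required property.

Now let $\omega^{1/d}$ be regularizable and $\tau(v)=0$. Choose $u$ and $s$ for a point of the centre of $v$, and let $\alpha_i'$ be the exponents of $u^s\omega^{1/d}$. Since $v(u)=0$, formula (1) gives
$$\alpha(v)=A(v)+\sum_i m_i\alpha_i',$$
and $\alpha_i'>0$ whenever $m_i>0$. This proves (a).

If moreover $\alpha(v)=1$ and some $m_i>0$, then $A(v)=0$ and $\sum m_i\alpha_i'=1$. For each stratum this equation has finitely many solutions, which proves (b). Part (c) follows directly from the definition. ∎

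**1.4. Definition.** Let $Y$ be a non-singular variety with a simple normal crossings divisor $\Delta=\bigcup\Delta_i$. Let $\eta$ be a $d$-canonical form and $\mathbf u$ an $r$-tuple of functions, all without zeros or poles outside $\Delta$. Define $\alpha$ and $\tau$ from $\eta$ and $\mathbf u$ as in (1.2).

We call these data *admissible* if no divisorial valuation with a centre on $Y$ has $(\alpha,\tau)=(0,0)$. In that case we put
$$Z(Y,\eta,\mathbf u)=\sum_I[\Delta_I^\circ]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}y^{\tau_i}-1}\in Q_r .$$

**1.5. Lemma.** *Let the data be admissible. Let $\mu:W\to Y$ be proper and birational, with $W$ non-singular. Suppose that $\mu$ is an isomorphism outside $\Delta$ and that $\mu^{-1}\Delta=\bigcup F_j$ has simple normal crossings. Then*
$$Z(W,\mu^*\eta,\mu^*\mathbf u)=Z(Y,\eta,\mathbf u).$$

*Proof.* Write $\mu^*\Delta_i=\sum_j m_{ij}F_j$, and let $A_j$ be the log discrepancy of $F_j$ for $(Y,\Delta)$. Consider the generating series of the measures of the sets of arcs with prescribed orders along the $\Delta_i$. The Denef–Loeser formula for several functions ([DL], [Gu]) computes it on any such resolution. Applied to $Y$ and to $W$, it gives
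$$\sum_I[\Delta_I^\circ]\prod_{i\in I}\frac{(L-1)t_i}{1-t_i}=\sum_J[F_J^\circ]\prod_{j\in J}\frac{(L-1)t'_j}{1-t'_j},\qquad t'_j=L^{-A_j}\prod_i t_i^{m_{ij}},$$
in $\mathcal M[[(t_i)_i]]$. No completion of $\mathcal M$ is involved, because each $t_j'$ is a non-constant monomial.

Clear denominators and substitute $t_i=L^{-\alpha_i}y^{-\tau_i}$. By (1), $t_j'$ becomes $L^{-\alpha(F_j)}y^{-\tau(F_j)}$. By admissibility we may then divide by the denominators in $Q_r$. ∎

**1.6. Proposition.** *Let $\omega^{1/d}$ be regularizable with all $\alpha_i\ne0$. If $\mathbb G_m$ acts on $U$ and some unit is not invariant, then $PV\int_X\omega^{1/d}=0$.*

*Proof.* An invertible function on $\mathbb G_m\times U$ that equals $1$ on $\{1\}\times U$ is a character of $\mathbb G_m$. So there are $w\in\mathbb Z$ and $\lambda\in\mathbb Z^r$ with
$$t^*\omega=t^w\omega,\qquad t^*u_k=t^{\lambda_k}u_k\qquad(t\in\mathbb G_m).$$
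By hypothesis $\lambda\ne0$.

On $Y=X\times\mathbb A^1$ take the divisor $(B\times\mathbb A^1)\cup(X\times\{0\})$, the form $\eta=\omega\otimes(dt/t)^d$ and the functions $\tilde{\mathbf u}=(u_1,\dots,u_r,t)$. These data are admissible: a valuation vanishing on $\tilde{\mathbf u}$ has a centre on $X\times\mathbb G_m$, and the proof of 1.3(a) applies to it.

Let $z$ be the variable belonging to $t$, and put $Z_X=Z(X,\omega,(u_1,\dots,u_r))$. The divisor $X\times\{0\}$ has $\alpha=0$ and $\tau=(0,1)$. Hence
$$Z(Y,\eta,\tilde{\mathbf u})=Z_X\Big(L-1+\frac{L-1}{z-1}\Big)=Z_X\,(L-1)\frac z{z-1}.$$

Now consider the automorphism $\Phi(x,t)=(t\cdot x,t)$ of $U\times\mathbb G_m$. Pulling back by $\Phi$ multiplies $\eta$ by $t^w$ and $u_k$ by $t^{\lambda_k}$. This changes the numerical data only along $X\times\{0\}$, so
$$Z(Y,\Phi^*\eta,\Phi^*\tilde{\mathbf u})=Z_X\,(L-1)\frac{z'}{z'-1},\qquad z'=L^{w/d}y^\lambda z .$$

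Resolve the closure of the graph of $\Phi$. Since $Y$ is proper over $\mathbb A^1$, we obtain morphisms $\mu_1,\mu_2:W\to Y$ as in Lemma 1.5 with $\mu_2=\Phi\circ\mu_1$. In particular the pulled back data are admissible, and the lemma shows that the two expressions agree. Therefore
$$Z_X\,\frac{(L-1)\,z\,(L^{w/d}y^\lambda-1)}{(z-1)(z'-1)}=0\quad\text{in }Q_{r+1}.$$
As $\lambda\ne0$, the fraction is invertible, and so $Z_X=0$.

Thus the Laurent polynomial $Z_X\prod_{i\in S}(L^{\alpha_i}y^{\tau_i}-1)$ is zero. Set $y=(1,\dots,1)$ and divide by $L^n\prod_i(L^{\alpha_i}-1)$, which is invertible in $R$. ∎

## 2. Affine complements

**2.1.** We first state the results that we use. We write $\bar\kappa$ for the logarithmic Kodaira dimension. A variety is of log general type if $\bar\kappa$ equals its dimension; this includes a point.

**(V)** *Vanishing* [AMPW]. Let $W$ be non-singular and projective of dimension $n$, with a simple normal crossings divisor $F$. Let $H$ be an ample $\mathbb Q$-divisor whose fractional part is supported in $F$. Then $H^q(W,\Omega_W^p(\log F)(-\lceil H\rceil))=0$ for $p+q<n$.

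**(S)** *Subadditivity* [KP, §9]. If $V\to V'$ is dominant and its general fibre is irreducible, of dimension $e$ and of log general type, then $\bar\kappa(V)\ge e+\bar\kappa(V')$.

A variety that is generically finite over a subvariety of a torus has $\bar\kappa\ge0$. So if $V$ maps to a torus, and the components of the general fibres are of log general type and of dimension $e$, then $\bar\kappa(V)\ge e$.

**(K)** *Kodaira dimension zero* ([Ka], [MPT]). Let $V$ be non-singular and quasi-projective with $\bar\kappa(V)=0$. Then its quasi-Albanese morphism is dominant with irreducible general fibres. If this morphism is generically finite, then it is birational, and an isomorphism over the complement of a closed subset of codimension at least two.

We also use the logarithmic Iitaka fibration, the easy addition inequality, and the finiteness of the automorphism group of a variety of log general type [Ii, Chapter 11].

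**2.2. Lemma.** *If $U$ is of log general type and all $\alpha_i\notin\mathbb Z$, then $H^n(U,\mathcal L)\ne0$.*

*Proof.* Give $\mathcal E=\mathcal O_X(-K_X-B)$ the connection for which $\omega^{-1/d}$ is flat. It is logarithmic along $B$, with residues $\alpha_i$. These are not integers, so by [De] the complex
$$C^\bullet=\Omega_X^\bullet(\log B)\otimes\mathcal E$$
computes $H^*(U,\mathcal L^{-1})$, which is the complex conjugate of $H^*(U,\mathcal L)$. Its last term is $C^n=\mathcal O_X$. We show that the section $1$ has non-zero class in $\mathbb H^n(C^\bullet)$.

Since $K_X+B$ is big, Kodaira's lemma and resolution of singularities give a birational morphism $\mu:W\to X$ with
$$\mu^*(K_X+B)=H+N .$$
Here $H$ is an ample $\mathbb Q$-divisor, $N$ is an effective $\mathbb Q$-divisor, and $F=\mu^{-1}B\cup|N|$ has simple normal crossings. The connection extends logarithmically along $F$ to $\mu^*\mathcal E(\lfloor N\rfloor)=\mathcal O_W(-\lceil H\rceil)$. Pull-back therefore maps $C^\bullet$ to the complex
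$$C_W^\bullet=\Omega_W^\bullet(\log F)(-\lceil H\rceil),$$
and it sends $1$ to a non-zero section of $C_W^n$.

By (V), $H^q(W,C_W^p)=0$ for $p+q=n-1$. Hence $H^0(W,C_W^n)\to\mathbb H^n(C_W^\bullet)$ is injective. So the class of $1$ is non-zero even after pull-back. ∎

**2.3.** *Proof of the Structure Theorem.* An action as in (3) has no fixed points, so (3) implies (1). We prove the inequalities and (1) ⇒ (2) in Step 1. For (2) ⇒ (3), we show that the fibres of the Iitaka fibration are birationally tori. This gives an action on the function field, which turns out to preserve $\mathcal O(U)$.

**Step 1.** *The inequalities hold, and (1) implies (2).*

Choose a unit $u$ with $\operatorname{ord}_{D_i}u\ne0$ whenever $\tau_i\ne0$. By 1.3(c), for small non-zero $s\in\mathbb Q$ no exponent of $u^s\omega^{1/d}$ is an integer. Its local system $\mathcal L_s$ then has non-trivial monodromy around every $D_i$, so $H_c^*(U,\mathcal L_s)=H^*(U,\mathcal L_s)$.

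Since $U$ is affine, this cohomology is concentrated in degree $n$. With upper semicontinuity in $s$ we get
$$(-1)^n\chi(U)=\dim H^n(U,\mathcal L_s)\le\dim H^n(U,\mathcal L).$$
If $\chi(U)=0$, then Lemma 2.2, applied to $u^s\omega^{1/d}$, shows that $U$ is not of log general type.

**Step 2.** *The components of a general fibre of $a$ are of log general type.*

Choose a simple normal crossings compactification $X_1$ of $U$ on which $a$ extends to a morphism to $(\mathbb P^1)^r$. Let $B_1=\sum F_j$ be its boundary, and let $P$ be a component of a general non-empty fibre.

Then $B_1|_P$ has normal crossings and $K_P\sim K_{X_1}|_P$. Thus
$$K_P+B_1|_P\sim_{\mathbb Q}\sum_j\alpha(F_j)\,F_j|_P .$$
As $P$ lies over a point of $T$, it meets only components with $\tau(F_j)=0$. These have $\alpha(F_j)>0$ by 1.3(a). Since $P\cap U$ is affine, $B_1|_P$ is big. Hence $K_P+B_1|_P$ is big.

From now on we assume (2). By Step 2 and (S), we have $0\le\bar\kappa(U)<n$. Let $g:U\dashrightarrow Y$ be the logarithmic Iitaka fibration, with $Y$ projective, and let $U_1$ be its domain of definition.

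The complement of $U_1$ in $U$ has codimension at least two, so $U$ and $U_1$ have the same logarithmic pluricanonical forms. A very general fibre $V$ of $U_1\to Y$ is therefore irreducible of some dimension $k>0$, and $\bar\kappa(V)=0$.

**Step 3.** *The morphism $a|_V$ is generically finite onto its image.*

Its general fibres are general fibres of $(a,g)$. They are thus also general fibres of the restriction of $g$ to general fibres of $a|_{U_1}$. The components of the latter are of log general type by Step 2. By easy addition, so are the components of the general fibres of $a|_V$. By (S), their dimension is at most $\bar\kappa(V)=0$.

**Step 4.** *There is a subfield $\mathbb F\subset\mathbb C(X)$ containing $\mathbb C$, and an element $z$ transcendental over it, with $\mathbb C(X)=\mathbb F(z)$ and $\mathcal O(U)\subset\mathbb F[z^{\pm1}]$. Under the action $z\mapsto\gamma z$, the form $\omega$ and all units are homogeneous, and some unit has non-zero degree.*

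The morphism $a|_V$ factors through the quasi-Albanese variety of $V$. By Step 3 and (K), that variety has dimension $k$ and maps to $T$ with finite fibres. So it is a torus, and $V$ contains a copy of the complement of a closed subset of codimension at least two in it. Moreover, $u_1,\dots,u_r$ generate a subgroup of finite index in its character lattice.

A very general fibre is isomorphic as a scheme to the geometric generic fibre, so these statements hold for the latter too. The Galois group of $\mathbb C(Y)$ fixes the $u_i$, and hence acts trivially on the character lattice. By Hilbert's Theorem 90, a basis of this lattice is represented by invertible functions $z_1,\dots,z_k$ on the generic fibre. They identify an open part of the generic fibre with an open part of $\mathbb G^k_{m,\mathbb C(Y)}$ whose complement has codimension at least two. It follows that
$$\mathcal O(U)\subset\mathbb C(Y)[z_1^{\pm1},\dots,z_k^{\pm1}].$$
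In particular, every unit is a monomial with coefficient in $\mathbb C(Y)^\times$.

The form $\omega$ has no zeros or poles on $U$, so it has none along any prime divisor of this torus. Hence
$$\omega=z_1^{w_1}\cdots z_k^{w_k}\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_k}{z_k}\Big)^{d}\otimes g^*\omega_Y$$
for some rational $d$-canonical form $\omega_Y$ on $Y$. Take $z=z_1$ and $\mathbb F=\mathbb C(Y)(z_2,\dots,z_k)$. Some unit involves $z_1$, by the statement on finite index.

**Step 5.** *This action of $\mathbb G_m$ is regular on $U$.*

Let $f\in\mathcal O(U)$, with homogeneous parts $f_l$, so that $\gamma^*f=\sum_l\gamma^lf_l$. Let $v$ be the valuation of a prime divisor of $U$. We must show that all $v(f_l)\ge0$. By the Vandermonde determinant, it suffices to show that $v(\gamma^*f)\ge0$ for infinitely many $\gamma\in\mathbb C^\times$.

Put $v_\gamma=v\circ\gamma^*$. The automorphism $\gamma^*$ multiplies $\omega$ and each unit by a constant, so
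$$\tau(v_\gamma)=\tau(v)=0,\qquad\alpha(v_\gamma)=\alpha(v)=1 .$$
If $v_\gamma$ has a centre on $U$ for infinitely many $\gamma$, we are done. Otherwise, by 1.3(b), there are infinitely many $\gamma$ for which $v_\gamma$ equals one fixed $v_{\gamma_0}$. For these we have $v_{\gamma/\gamma_0}=v$, so $v((\gamma/\gamma_0)^*f)=v(f)\ge0$, and we are done again.

So $\mathcal O(U)$ is a graded subring of $\mathbb F[z^{\pm1}]$. As $U$ is affine, this is the action required in (3). ∎

**2.4. Theorem.** *Let $U$ be affine, and let $\omega^{1/d}$ be regularizable with all $\alpha_i\ne0$. If $H^n(U,\mathcal L)=0$ or $(-1)^n\chi(U)\le0$, then $PV\int_X\omega^{1/d}=0$.*

*Proof.* By the inequalities in the Structure Theorem, either hypothesis gives $\chi(U)=0$. Hence there is an action as in (3), and Proposition 1.6 applies. ∎

The Hodge and topological specializations of the integral vanish as a consequence.

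**2.5.** *Remarks.* (i) There is a converse when $U$ is finite over a torus. Then all $\tau_i\ne0$, so some unit $u$ has non-zero order $c_i$ along every $D_i$. The topological specialization of $PV\int_Xu^s\omega^{1/d}$ is
$$\sum_{I\subset S}\chi(D_I^\circ)\prod_{i\in I}\frac1{\alpha_i+sc_i}.$$
This rational function of $s$ tends to $\chi(U)$ at infinity. So if $\chi(U)\ne0$, the integral is non-zero for all but finitely many $s\in\mathbb Q$. Thus *all principal value integrals on such a pair $(X,B)$ vanish if and only if $\chi(U)=0$.* For arrangements, compare [BSZ].

(ii) Veys' criterion in terms of $\chi$ does not extend to dimension three without some additional hypothesis. Let $B\subset\mathbb P^3$ be a non-singular quadric, and $\omega$ a $3$-form with a double pole along $B$. Then $U$ is affine, $[U]=L^3-L$ and $\chi(U)=0$, but
$$L^3\cdot PV\int_{\mathbb P^3}\omega=L^3-L+(L+1)^2\frac{L-1}{L^{-1}-1}=-L(L+1)\ne0 .$$
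Here $\mathcal L$ is trivial, so this does not contradict (0.2).

**2.6.** Let $K$ be a finite extension of $\mathbb Q_p$, embedded in $\mathbb C$. Suppose that $X$, $\omega$ and each $D_i$ are defined over $K$. Let $\|B\|$ be the norm of the canonical section of $\mathcal O(B)$ for a locally constant metric. The $p$-adic principal value is the value at $\sigma=0$ of the meromorphic continuation of
$$\int_{X(K)}\|B\|^\sigma|\omega|^{1/d}.$$
On small coordinate balls this is a product of geometric series, regular at $\sigma=0$ when all $\alpha_i\ne0$. This description shows that the value depends neither on the metric nor on the positive multiplicities given to the components of $B$.

**Theorem.** *Under the hypotheses of Theorem 2.4, we have $PV\int_{X(K)}|\omega|^{1/d}=0$.*

*Proof.* By Hilbert's Theorem 90 we may choose the $u_k$ over $K$. Take the action given by the Structure Theorem, with $w$ and $\lambda\neq0$ as in (1.6).

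We claim that the action is determined by $\lambda$. If two actions have the same $\lambda$, their quotient is a connected family of automorphisms of $U$ over $T$, containing the identity. By Step 2 this family is trivial on the components of a general fibre of $a$, and hence on $U$. So the action is invariant under $\operatorname{Aut}(\mathbb C/K)$, and it is defined over $K$.

Let $\varphi$ be the automorphism of $U$ given by the action of $p\in K^\times$. For small $s\in\mathbb R^r$ put
$$J(s)=PV\int_{X(K)}|u_1|^{s_1}\cdots|u_r|^{s_r}|\omega|^{1/d}.$$
This is continuous in $s$. Resolve the graph of $\varphi$ over $K$. We obtain a normal crossings compactification $W$ of $U$ and morphisms $\mu_1,\mu_2:W\to X$ with $\mu_2=\varphi\circ\mu_1$.

By 1.3(a), for general $s$ no exponent $\alpha+s\cdot\tau$ on $W$ is zero. Change of variables for large $\operatorname{Re}\sigma$, followed by continuation, shows that both $\mu_1$ and $\mu_2$ then preserve the principal value. Hence
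$$J(s)=|p|^{\,w/d+s\cdot\lambda}J(s).$$
Since $\lambda\ne0$, we get $J(s)=0$ for general $s$. By continuity $J(0)=0$. ∎

## 3. Candidate poles of zeta functions

**3.1.** Let $f$ be a non-constant regular function on a non-singular variety $M$ of dimension $n+1$. Let $h:Y\to M$ be a projective embedded resolution of $\{f=0\}$, and write
$$\operatorname{div}(f\circ h)=\sum_iN_iE_i,\qquad K_{Y/M}=\sum_i(\nu_i-1)E_i .$$
By [DL], the motivic zeta function of $f$ is
$$Z_{\rm mot}(f;T)=L^{-n-1}\sum_I[E_I^\circ]\prod_{i\in I}\frac{(L-1)T^{N_i}}{L^{\nu_i}-T^{N_i}} .$$
The monodromy conjecture predicts that if $L^{\nu_j/N_j}$ is a pole, then $e^{2\pi i\nu_j/N_j}$ is an eigenvalue of the local monodromy of $f$ at some point.

**3.2.** Let $E_j$ be mapped to a point $x$ by $h$. Assume that $\alpha_i:=\nu_i-(\nu_j/N_j)N_i$ is non-zero for each $E_i\ne E_j$ meeting $E_j$. The contribution of $E_j$ to the residue at $L^{\nu_j/N_j}$ is, up to a constant factor,
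$$R_{E_j}=\sum_{I\ni j}[E_I^\circ]\prod_{i\in I\setminus\{j\}}\frac{L-1}{L^{\alpha_i}-1}.$$

Let $\omega_j^{1/d}$ be the Poincaré residue on $E_j$ of $(f\circ h)^{-\nu_j/N_j}h^*dx$, where $dx$ is a volume form near $x$. Its exponents are the $\alpha_i$, and $R_{E_j}=L^n\,PV\int_{E_j}\omega_j^{1/d}$; see [Ve3, 3.5].

**3.3. Theorem.** *In the situation of (3.2), assume one of the following.*

1. *$E_j^\circ$ is affine and $\omega_j^{1/d}$ is regularizable.*
2. *$h$ is a composition of blowing-ups with centres in the strict transforms of $\{f=0\}$, and $E_j$ is created by blowing up a point. At that stage the other components cut out a hypersurface $C\subset\mathbb P^n$ whose irreducible components have no common point.*

*If $(-1)^n\chi(E_j^\circ)\le0$, then $R_{E_j}=0$.*

*Proof.* Case (1) is Theorem 2.4. In case (2) the later blowing-ups do not change $\mathbb P^n\setminus C$, so $E_j^\circ\cong\mathbb P^n\setminus C$. This variety is finite over a torus by (0.3)(b). Lemma 1.3 then reduces us to case (1). ∎

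**3.4. Corollary.** *Assume (1) or (2) of Theorem 3.3, and suppose that the reduced denominator of $\nu_j/N_j$ divides no $N_i$ with $i\ne j$. If $R_{E_j}\ne0$, then $e^{2\pi i\nu_j/N_j}$ is an eigenvalue of the monodromy of $f$ at $x$.*

*Proof.* By A'Campo's formula [A'C], the monodromy zeta function of $f$ at $x$, or its inverse, equals
$$\prod_i(1-t^{N_i})^{\chi(E_i^\circ\cap h^{-1}x)} .$$
By assumption, $1-t^{N_i}$ vanishes at $e^{2\pi i\nu_j/N_j}$ only for $i=j$. That factor has exponent $\chi(E_j^\circ)$, which is non-zero by Theorem 3.3. ∎
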